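\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nG}{n\mathcal{G}^*}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hmu}{\hat\mu}

\title{Bayesian causal discovery in linear structural equation models\\ with arbitrary error distributions}
\author{Claude}
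\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian selection of the directed acyclic graph (DAG) of a linear structural equation model (SEM) with independent errors. Chaudhuri, Bhattacharya and Ni proved that a Laplace working model, with a DAG prior that depends on the sample size, is consistent when the errors are Gaussian scale mixtures with finite variance. We construct an explicit hierarchical model, free of the sample size, that is consistent for all non-degenerate error distributions. No moments, symmetry or densities are needed, and every positive DAG prior is allowed. The posterior concentrates almost surely, at a stretched exponential rate, on the sparsest graphs that represent the data distribution. Under faithfulness these form the distribution equivalence class of the true DAG. The concentration result also holds for cyclic graphs. For the Laplace model itself, with edge penalty $n^\alpha$, we replace finite variance by the tail condition $\Pr(|\epsilon|>x)=o(x^{-1/(2-\alpha)})$, which admits Cauchy errors, and prove that this condition is sharp. Finally, we show that no SEM working model with the usual node-by-node prior is consistent for all error distributions.
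\end{abstract}

\section{Introduction}

In many sciences, the effect of an intervention has to be predicted from data in which no intervention took place. Causal discovery approaches this task by estimating a directed acyclic graph (DAG) whose edges are the direct causal effects. Conditional independence determines such a graph at best up to Markov equivalence \cite{SGS}, but a linear structural equation model (SEM) with independent errors carries more information. Non-Gaussian errors determine the DAG \cite{Shimizu}, and a combination of Gaussian and non-Gaussian errors determines an intermediate object, the distribution equivalence class \cite{Hoyer08,CBN}. These results rest on the Darmois--Skitovich theorem, which holds without any regularity of the errors.

Guarantees for Bayesian methods are much narrower. Bayesian scores for non-Gaussian SEMs go back to Hoyer and Hyttinen \cite{HH}. The work closest to ours is that of Chaudhuri, Bhattacharya and Ni \cite{CBN}. They fit an SEM with Laplace errors and charge each edge a prior penalty of order $n^\alpha$, where $1/2<\alpha<1$. Their main result, Theorem 5.3 there, says that the posterior probability of the distribution equivalence class tends to one in probability. It requires the true errors to be Gaussian scale mixtures with finite variance, and it requires faithfulness unless the DAG is uniquely identifiable. Skewed, bounded, discrete and Cauchy errors are thus excluded. More general errors and cyclic graphs are both raised in \cite{CBN} as open directions.

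Related results also restrict the errors. Posterior consistency under equal error variances is proved in \cite{CNB}. For non-Gaussian scale mixtures with finite mean, \cite{MARCEDES} shows that the Laplace score eventually prefers the true coefficient matrix to any one fixed competitor. Suzuki \cite{Suzuki} scores causal orders by marginal likelihoods in a Gaussian copula model with Student marginals. Outside the Bayesian framework, Shah, Birmpa and Morrison \cite{SBM} identify the DAG without moments when the errors share a known density of finite entropy, and Genin and Mayo-Wilson \cite{GM} show that edge orientations in linear non-Gaussian models can be decided consistently. We know of no posterior consistency theorem that covers all error distributions.

In this work we prove such a theorem, and we determine how far the existing approach can go.
\begin{enumerate}
\item We give one hierarchical model, independent of $n$, whose posterior is almost surely consistent for every linear SEM with independent non-degenerate errors (Theorem \ref{thm:main}). The DAG prior is arbitrary, and cycles may be allowed. Faithfulness is used only to describe the limiting set of graphs.
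\item For the method of \cite{CBN} and Gaussian scale mixtures, we lower the required tail exponent from $2$ to $1/(2-\alpha)<1$, and we show that the resulting condition cannot be weakened (Theorem \ref{thm:lap}).
\item We show that the first result needs a new kind of working model. The Laplace model reverses an edge when the errors are uniform (Proposition \ref{prop:unif}). Moreover, every node-by-node prior on SEMs with densities, however flexible, fails for some Gaussian scale mixtures (Theorem \ref{thm:imp}).
\end{enumerate}

Our model is a latent SEM with Dirichlet process errors, observed at a random resolution. Coarsening as a source of Bayesian robustness appears in \cite{DL,MD}, and rapidly decaying weights on a hierarchy of partitions were used by Diaconis and Freedman \cite{DF} to obtain consistency at every parameter value. Targeting the sparsest representation follows Raskutti and Uhler \cite{RU}, and separating hypotheses in the weak topology follows \cite{DP,GM}. Our analysis of the Laplace model builds on the use of Hadamard's inequality in \cite{CBN}.

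Section \ref{sec:form} sets up the problem and Section \ref{sec:method} describes the model. Section \ref{sec:id} treats identifiability, Section \ref{sec:cons} contains the main theorems, and Section \ref{sec:end} concludes. The proofs are collected in the appendices.

\section{Problem formulation}\label{sec:form}

\paragraph*{Preliminaries}
Fix $p\ge2$ and let $[p]=\{1,\dots,p\}$. Let $\Gamma^p$ be the set of DAGs on $[p]$, and $\bar\Gamma^p$ the set of all directed graphs on $[p]$ without self-loops. A graph $\gamma$ has $|\gamma|$ edges and parent sets $\pa^\gamma(j)$. A $p\times p$ matrix $B$ is \emph{supported on} $\gamma$ if $B_{jl}=0$ whenever $l\notin\pa^\gamma(j)$. We write $\bI(\gamma)$ for the d-separations of a DAG and $\bI(P)$ for the conditional independences of a law $P$. The law $P$ is \emph{faithful} to $\gamma$ if $\bI(P)\subseteq\bI(\gamma)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $p$, the true law and the priors, but not on the sample size or the resolution.

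\subsection{Structural causal model}

Let the model space $\Gamma$ be either $\Gamma^p$ or $\bar\Gamma^p$. The data $D_n=\{X^{(i)}:i\in[n]\}$ are independent copies of a vector $X$ with law $P$, where
\begin{equation}\label{eq:sem}
X=B^*X+\epsilon,\qquad \epsilon_1,\dots,\epsilon_p\ \text{independent and non-degenerate}.
\end{equation}
The non-zero entries of $B^*$ are the edges of a graph $\gamma^*\in\Gamma$, and $I-B^*$ is invertible, which is automatic for a DAG. Non-degenerate means not almost surely constant. As in \cite{CBN}, $\nG$ is the set of nodes with non-Gaussian errors. An error is a \emph{Gaussian scale mixture} if $\epsilon_j\mid\lambda_j\sim\mathrm N(0,\lambda_j^2)$ for some random $\lambda_j>0$. We assume this only where we say so.

\subsection{Consistent DAG selection}

Let $\cP(\gamma)$ be the set of laws of $(I-B)^{-1}e$, where $B$ is supported on $\gamma$, $I-B$ is invertible and $e$ has independent components.

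\begin{definition}[Sparsest representations]
A graph $\gamma$ \emph{represents} $P$ if $P\in\cP(\gamma)$. Let $s^*$ be the least number of edges of a graph in $\Gamma$ that represents $P$, and put
\[
\cR^*=\{\gamma\in\Gamma:\ P\in\cP(\gamma),\ |\gamma|=s^*\}.
\]
\end{definition}

The set $\cR^*$ is non-empty and depends only on $P$ and $\Gamma$. For DAGs, the target in \cite{CBN} is the \emph{distribution equivalence class}. We use its graphical description (\cite{Hoyer08} and \cite[Theorem 4.5]{CBN}) as the definition:
\[
\cE(\gamma^*,\nG)=\{\gamma\in\Gamma^p:\ \bI(\gamma)=\bI(\gamma^*),\ \ \pa^\gamma(j)=\pa^{\gamma^*}(j)\text{ for all }j\in\nG\}.
\]

\paragraph*{Objective}
We seek a Bayesian model for which $\pi(\cR^*\mid D_n)\to1$ under every law of the form \eqref{eq:sem}. Section \ref{sec:id} shows that $\cR^*=\cE(\gamma^*,\nG)$ under the identifiability assumption of \cite{CBN}, so this includes consistency in their sense.

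\section{Proposed method}\label{sec:method}

\subsection{Bayesian hierarchical model}

For $k\ge1$, divide $[-k,k)^p$ into the dyadic cubes $2^{-k}(a+[0,1)^p)$, $a\in\mathbb Z^p$. These cubes and the \emph{outer cell} $\bR^p\setminus[-k,k)^p$ form a partition $\cQ_k$ with $N_k=(k2^{k+1})^p+1$ cells. The partitions are nested. Write $[x]_k$ for the cell that contains $x$. Let $G$ be the law with density $g(x)\propto\exp(-\|x\|_2^4)$, and put $c_k=2^{k^2}$.

Let $\pi_g$ be any strictly positive prior on $\Gamma$, such as the uniform one. Given $\gamma\sim\pi_g$, the working model is
\begin{equation}\label{eq:model}
\begin{aligned}
\text{resolution prior:}&\quad \pi(k\mid\gamma)=Z_\gamma^{-1}\exp(-c_k^2-|\gamma|c_k),\quad k\ge1,\\
\text{coefficient prior:}&\quad B_{jl}\overset{\rm iid}{\sim}\mathrm N(0,1)\ \text{ for }l\in\pa^\gamma(j),\quad B_{jl}=0\ \text{ otherwise},\\
\text{error prior:}&\quad F_1,\dots,F_p\overset{\rm iid}{\sim}\mathrm{DP}(1,\mathrm N(0,1)),\\
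\text{latent SEM:}&\quad \xi^{(i)}=B\xi^{(i)}+e^{(i)},\quad e^{(i)}\overset{\rm iid}{\sim}F_1\otimes\dots\otimes F_p,\\
\text{observation:}&\quad X^{(i)}\overset{\rm ind}{\sim}G\big(\cdot\mid[\xi^{(i)}]_k\big).
\end{aligned}
\end{equation}
Here $Z_\gamma$ is a normalizing constant, DP denotes the Dirichlet process, and the three priors are independent given $\gamma$. The last line says that the SEM chooses the cell of an observation, while its position inside the cell is noise.

Let $\Pi_\gamma$ be the induced prior on the law $Q\in\cP(\gamma)$ of $\xi^{(i)}$. Given $(k,Q)$, an observation has density $Q([x]_k)/G([x]_k)$ with respect to $G$. Hence, for every data set,
\begin{equation}\label{eq:post}
\begin{gathered}
\pi(\gamma\mid D_n)\propto\pi_g(\gamma)Z_\gamma^{-1}M_\gamma,\qquad
M_\gamma=\sum_{k\ge1}e^{-c_k^2-|\gamma|c_k}\,m_k(\gamma),\\
m_k(\gamma)=\int\prod_{i=1}^n\frac{Q([X^{(i)}]_k)}{G([X^{(i)}]_k)}\,d\Pi_\gamma(Q).
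\end{gathered}
\end{equation}

\begin{remark}[Misspecification]
Like the Laplace model of \cite{CBN}, the model \eqref{eq:model} is misspecified by design. Its misspecified part $G$ is the same for all graphs, so at a given resolution it cancels from their comparison. An outlier counts only as a visit to the outer cell, however large it is.
\end{remark}

\subsection{A sketch of the consistency argument}

We compare $M_\gamma$ and $M_{\gamma^*}$ one resolution at a time, taking $\gamma^*\in\cR^*$. At resolution $k$ the data reduce to multinomial counts, and the latent SEM on $\gamma^*$ can match the true cell probabilities exactly. We show that finding this match costs at most $N_k^C\log n$ in log marginal likelihood. The bound holds even if $P$ puts mass on, or extremely close to, the cell boundaries, and it uses a quantitative result from real algebraic geometry.

A denser graph pays at least $c_k$ more in the prior. A graph outside $\cR^*$ that is not denser loses an amount of order $n$ in the likelihood. Both comparisons succeed when $N_k^C\log n\ll c_k\ll n$. The factor $e^{-c_k^2}$ rules out finer resolutions. Coarser ones are ruled out by the choice of $g$, which does not factorize in any linear coordinates on any cube. For this reason, refining the partition improves the fit to every SEM by a definite amount.

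\section{Identifiability}\label{sec:id}

We first relate the two targets of Section \ref{sec:form}. Versions of the next result appear in \cite{Shimizu,Hoyer08,CBN}. We give a proof that uses neither moments nor densities.

\begin{proposition}[Sparsity and distribution equivalence]\label{prop:id}
Let $\Gamma=\Gamma^p$ and assume \eqref{eq:sem}.
\begin{enumerate}
\item[(i)] If $B$ is supported on a DAG and $(I-B)X$ has independent components, then $B$ and $B^*$ have the same $j$th row for every $j\in\nG$.
\item[(ii)] If $P$ is faithful to $\gamma^*$, then $\cR^*=\cE(\gamma^*,\nG)$.
\item[(iii)] If every DAG that represents $P$ contains $\gamma^*$, then $\cR^*=\cE(\gamma^*,\nG)=\{\gamma^*\}$. This is the case whenever at most one error is Gaussian.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{app:id}.\end{proof}

The identifiability assumption of \cite{CBN} is that either $P$ is faithful, or every minimizer of the Laplace risk contains $\gamma^*$. In their setting every representing DAG minimizes that risk \cite[Theorem 4.3]{CBN}, so their assumption is covered by (ii) and (iii).

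The next result says that a wrong graph with few edges can be detected at a finite resolution, uniformly over its coefficients and error laws.

\begin{proposition}[Separation]\label{prop:sep}
Assume \eqref{eq:sem}. If $\gamma\in\Gamma\setminus\cR^*$ and $|\gamma|\le s^*$, then there are $k_0\ge1$ and $\delta>0$ such that
\[
\sum_{K\in\cQ_{k_0}}|Q(K)-P(K)|\ge2\delta\qquad\text{for every }Q\in\cP(\gamma).
\]
\end{proposition}
\begin{proof}See Appendix \ref{app:id}.\end{proof}

\section{Posterior DAG selection consistency}\label{sec:cons}

\paragraph*{Arbitrary error distributions}
Our main result assumes nothing beyond \eqref{eq:sem}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be $\Gamma^p$ or $\bar\Gamma^p$, and put $\eta=1/\{125(p+2)^2\}$. Under every law of the form \eqref{eq:sem}, the posterior \eqref{eq:post} satisfies, almost surely for all sufficiently large $n$,
\[
\pi(\cR^*\mid D_n)\ge1-\exp(-n^\eta).
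\]
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Combining this with Proposition \ref{prop:id} gives the following.

\begin{corollary}
Let $\Gamma=\Gamma^p$ and assume \eqref{eq:sem}. If $P$ is faithful to $\gamma^*$, then $\pi(\cE(\gamma^*,\nG)\mid D_n)\to1$ almost surely. If at most one error is Gaussian, then $\pi(\gamma^*\mid D_n)\to1$ almost surely, with or without faithfulness.
\end{corollary}

\begin{remark}[Cyclic graphs]
Let $\Gamma=\bar\Gamma^p$ and suppose that at most one error is Gaussian. By the first paragraph of the proof of Proposition \ref{prop:id}, every representing matrix $I-B$ arises from $I-B^*$ by permuting and rescaling rows. The graphs of these matrices all have $|\gamma^*|$ edges. Thus $\cR^*$ contains $\gamma^*$ and is the equivalence class described in \cite{Lacerda}.
\end{remark}

\paragraph*{The Laplace working model}
For the rest of this section, $\Gamma=\Gamma^p$. In the model of \cite{CBN}, the components of $(I-B)X$ are independent with densities $(2\theta_j)^{-1}e^{-|x|/\theta_j}$. We give the scales $\theta_j$ independent inverse-gamma$(a_0,b_0)$ priors. Independently of them, the coefficients have a fixed, positive and continuous prior density $\pi_b^\gamma$, such as the ridge prior. The DAG prior is the complexity prior of \cite{CBN},
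\begin{equation}\label{eq:cprior}
\pi_g(\gamma)\propto\exp(-n^\alpha d_n|\gamma|),\qquad 1/2<\alpha<1,
\end{equation}
where $d_n>0$ may depend on the data. Denote the posterior by $\pi_L(\cdot\mid D_n)$.

\begin{theorem}[Sharp tail condition]\label{thm:lap}
Consider the condition
\begin{equation}\label{eq:tail}
x^{1/(2-\alpha)}\Pr(|\epsilon_j|>x)\to0\qquad\text{as }x\to\infty.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that all errors in \eqref{eq:sem} are Gaussian scale mixtures satisfying \eqref{eq:tail}. Suppose that $d_n=O_p(1)$ and $n^{\alpha-1/2}d_n/\log^2n\to\infty$ in probability, as holds for constant $d_n$. Then $\pi_L(\cR^*\mid D_n)\to1$ in probability.
\item[(ii)] Let $d_n=d$ be constant, and let $\epsilon_2$ be any Gaussian scale mixture that violates \eqref{eq:tail}. For $X_1=\epsilon_1\sim\mathrm N(0,1)$ and $X_2=(d/2)X_1+\epsilon_2$, we have $\cR^*=\{\gamma^*\}$, but $\pi_L(\gamma^*\mid D_n)$ does not tend to one in probability.
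\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:lap}.\end{proof}

\begin{remark}[Comparison with the finite variance result]
Part (i) extends \cite[Theorem 5.3]{CBN} to errors with a finite moment of order $1/(2-\alpha)\in(2/3,1)$. A Student $t_\nu$ error satisfies \eqref{eq:tail} exactly when $\nu>1/(2-\alpha)$, so Cauchy errors are covered for every $\alpha$. For such errors the population risk used in \cite{CBN} is infinite, and we work with a self-normalized empirical risk instead. A lower bound on $d_n$ is implicit in \cite{CBN} as well, since the penalty there has to dominate an $O_p(\sqrt n)$ remainder. Ours is the same up to a logarithmic factor.
\end{remark}

\paragraph*{Limits of node-by-node models}
The scale mixture assumption cannot be dropped from Theorem \ref{thm:lap}, even for bounded symmetric errors.

\begin{proposition}\label{prop:unif}
Let $X_1=\epsilon_1$ and $X_2=X_1+\epsilon_2$, with both errors uniform on $[-1,1]$. Then the $\pi_L$-posterior probability of the reversed graph $2\to1$ tends to one in probability.
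\end{proposition}
\begin{proof}See Appendix \ref{app:neg}.\end{proof}

One might hope to reach all error laws by replacing the Laplace density with a nonparametric one. Call a working model \emph{modular} if it has the following form. Given $\gamma$, the observations are iid with density $\prod_jf_j(x_j-b_j^Tx_{\pa^\gamma(j)})$, where each $f_j$ is a strictly positive density. The pairs $(b_j,f_j)$ are a priori independent, the law of $(b_j,f_j)$ depends only on $(n,j,\pa^\gamma(j))$, and $b_j$ has a Lebesgue density. The DAG prior is positive and non-random, and may depend on $n$. Examples are Laplace errors, finite Gaussian mixtures and Dirichlet process mixtures of Gaussians, with independent priors at the nodes.

\begin{theorem}\label{thm:imp}
For every modular working model on three nodes, there is an SEM \eqref{eq:sem} with Gaussian scale mixture errors such that $\cR^*=\cE(\gamma^*,\nG)=\{\gamma^*\}$ and the posterior probability of $\gamma^*$ tends to zero in probability.
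\end{theorem}
\begin{proof}See Appendix \ref{app:neg}.\end{proof}

The example has two cancelling paths and only one Gaussian error, so it is identifiable although not faithful. The model \eqref{eq:model} avoids this obstruction because all nodes share one observation layer.

\section{Conclusion}\label{sec:end}

For a fixed number of variables, Bayesian selection of the graph of a linear SEM needs no assumption on the errors other than independence and non-degeneracy, and the prior need not depend on the sample size. Modular models cannot achieve this. The Laplace model nevertheless tolerates Gaussian scale mixtures with infinite mean, up to the exact boundary \eqref{eq:tail}.

The model \eqref{eq:model} is explicit, but we do not propose it as an efficient algorithm. Its marginal likelihood does not factor over nodes, and we have not optimized $c_k$ or $\eta$. Our results are pointwise in $P$, and they do not cover growing $p$ or latent confounders. It would be useful to find a computationally convenient model with the guarantee of Theorem \ref{thm:main}.

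\appendix

\section{Proofs regarding identifiability}\label{app:id}

We use the Darmois--Skitovich theorem \cite{KLR}: if $a^T\epsilon$ and $b^T\epsilon$ are independent and $a_lb_l\ne0$, then $\epsilon_l$ is Gaussian. We also use the fact that a non-trivial linear combination of independent non-degenerate variables is non-degenerate. In particular, $a^TX$ is non-degenerate for every $a\ne0$.

\subsection{Proof of Proposition \ref{prop:id}}

(i) Put $W=I-B$, $W^*=I-B^*$ and $A=W(W^*)^{-1}$, so that $e=A\epsilon$ has independent components. By the Darmois--Skitovich theorem, each column $l\in\nG$ of $A$ has exactly one non-zero entry, say $a_l$ in row $\tau(l)$. The map $\tau$ is injective because $A$ is invertible. Let $J=[p]\setminus\nG$ and $J'=[p]\setminus\tau(\nG)$. Then $e_{J'}=A_{J'J}\epsilon_J$ with $A_{J'J}$ invertible. Hence, for $l\in\nG$, the variable $e_{\tau(l)}=a_l\epsilon_l+v^T\epsilon_J$ is independent of $\epsilon_J$. No probability law is invariant under a non-zero shift, so $v=0$. Thus row $\tau(l)$ of $W$ is $a_l$ times row $l$ of $W^*$, and $W^*_{l,\tau(l)}\ne0$.

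We now use acyclicity. The matrix $W_{J'J'}=A_{J'J}W^*_{JJ'}$ has determinant one, so $W^*_{JJ'}$ is invertible. Therefore $\tau$ extends to a permutation of $[p]$ with $W^*_{l,\tau(l)}\ne0$ for all $l$. Since $\gamma^*$ is acyclic, $\tau$ is the identity. Comparing diagonal entries gives $a_l=1$.

(ii) We first show that every $\gamma\in\cE(\gamma^*,\nG)$ represents $P$, with or without faithfulness. An edge $l\to j$ is \emph{covered} if $\pa(j)=\pa(l)\cup\{l\}$. By \cite{Chickering}, a DAG can be turned into any Markov equivalent DAG by reversing covered edges one at a time, using only edges on which the two DAGs disagree. If $\gamma$ and $\gamma^*$ disagree on an edge, then both of its endpoints change parents, so both have Gaussian errors. To reverse such a covered edge with coefficient $\beta$, replace the current errors $(e_l,e_j)$ by $e_j'=\beta e_l+e_j$ and $e_l'=e_l-\rho e_j'$, with $\rho$ chosen to make them uncorrelated. These are independent Gaussian errors of an SEM on the new graph. The claim follows by induction.

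Now let $P$ be faithful, and let $\gamma$ represent $P$. The Markov property gives $\bI(\gamma)\subseteq\bI(P)\subseteq\bI(\gamma^*)$. Two nodes of a DAG are non-adjacent exactly when some set d-separates them, so the skeleton of $\gamma$ contains that of $\gamma^*$. Hence $s^*=|\gamma^*|$ and $\cE(\gamma^*,\nG)\subseteq\cR^*$.

If $\gamma\in\cR^*$, the two skeletons agree. Consider a path $i-l-j$ with $i,j$ non-adjacent. A set that separates $i$ and $j$ in $\gamma$ also does so in $\gamma^*$, and in either graph $l$ is a collider exactly when it is outside this set. So the v-structures agree, and $\bI(\gamma)=\bI(\gamma^*)$. All coefficients in a sparsest representation are non-zero, so (i) gives $\gamma\in\cE(\gamma^*,\nG)$.

(iii) Clearly $\cR^*=\{\gamma^*\}$. Members of $\cE(\gamma^*,\nG)$ represent $P$ and have $|\gamma^*|$ edges, so they equal $\gamma^*$. If $|J|\le1$, the proof of (i) shows that $A$ is diagonal, and hence $B=B^*$. \qed

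\subsection{Proof of Proposition \ref{prop:sep}}

Suppose not. Then for every $k$ there is $Q_k\in\cP(\gamma)$ with $\sum_{K\in\cQ_k}|Q_k(K)-P(K)|\le1/k$, and so $Q_k\to P$ weakly. Let $B_k$ be a coefficient matrix for $Q_k$, and let $W_k$ be $I-B_k$ with its rows scaled to unit length. Along a subsequence $W_k\to W$, where $W$ has unit rows and its off-diagonal part is supported on $\gamma$.

Weak limits of product measures are product measures, so $WX$ has independent components. They are non-degenerate. If $v^TW=0$, then $v^T(WX)=0$, which forces $v=0$. Thus $W$ is invertible.

If the diagonal of $W$ has no zero, rescaling the rows shows that $\gamma$ represents $P$. Then $\gamma\in\cR^*$, a contradiction. This always applies when $\gamma$ is a DAG, since $\det W$ is then the product of the diagonal entries. In the remaining case $\Gamma=\bar\Gamma^p$, and $W$ has fewer than $p+s^*$ non-zero entries. Permute its rows to make the diagonal non-zero, and rescale them. This gives a representing graph with fewer than $s^*$ edges, again a contradiction. \qed

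\section{Posterior consistency for arbitrary errors}\label{app:main}

Every representation of $P$ has non-degenerate errors. We may therefore assume throughout this appendix that $\gamma^*\in\cR^*$.

A \emph{$k$-histogram} is a law whose density with respect to $G$ is constant on each cell of $\cQ_k$. Let $P_k$ be the $k$-histogram with the same cell probabilities as $P$. Its likelihood
\[
L_k=\prod_{i=1}^n\frac{P([X^{(i)}]_k)}{G([X^{(i)}]_k)}
\]
is almost surely positive. We write $\|\cdot\|_1$ for the $L^1$ distance between densities.

\subsection{Auxiliary lemmas}

\begin{lemma}[Basu, Pollack and Roy {\cite[Theorem 4.1.2]{BPR}}]\label{lem:bpr}
Consider finitely many polynomials in $r$ variables, of degree at most $D\ge2$, with integer coefficients of bit size at most $\tau$. If they are all positive at some point of $\bR^r$, then they are all positive at a rational point whose numerators and denominators have bit size at most $\tau D^{O(r)}$.
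\end{lemma}

\begin{lemma}[Evidence for a representing graph]\label{lem:mass}
There is $C$ such that $m_k(\gamma^*)\ge n^{-N_k^C}L_k$ for all $k\ge1$, all $n\ge2$ and all data.
\end{lemma}

\begin{proof}
Write $N=N_k$, so that $N\ge2^k$.

\emph{Step 1: reduction to finitely many atoms.}
Choose an integer $R\le Ck$ such that $\|(I-B^*)x\|_\infty<R$ on $[-k,k]^p$. If some $|\epsilon_j|\ge R$, then $X$ is in the outer cell. Hence clipping each error to $[-R,R]$ leaves the cell probabilities unchanged.

The vector of cell probabilities is the mean of a function of $\epsilon_1$ with values in the simplex of dimension $N-1$. This mean lies in the convex hull of the values, so by Carath\'eodory's theorem it is unchanged if the law of $\epsilon_1$ is replaced by a suitable law with $N$ atoms. Repeating this for each coordinate gives error laws $\sum_{l=1}^Nw_{jl}\delta_{z_{jl}}$ with $|z_{jl}|\le R$ that reproduce $P$ on $\cQ_k$.

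Let $b\in\bR^{|\gamma^*|}$ list the free entries of a matrix $B$ supported on $\gamma^*$, and let $b^*$ correspond to $B^*$. For $\mathbf l\in[N]^p$ put
\[
x_{\mathbf l}(b,z)=(I-B)^{-1}(z_{1l_1},\dots,z_{pl_p})^T.
\]
Let $K_{\mathbf l}$ be the cube of the infinite dyadic grid of side $2^{-k}$ that contains $x_{\mathbf l}(b^*,z)$ for the atoms just chosen. Each such cube lies in a single cell of $\cQ_k$. Adding $t((I-B^*)\one)_j$ to every $z_{jl}$ moves all these points by $t\one$. For small $t>0$ they then lie in the interiors of their cubes.

Let $\Omega$ be the set of all $(b,z)$ such that
\begin{itemize}
\item $\det(I-B)$ has the same sign as $\det(I-B^*)$;
\item $\|b\|_\infty<\lceil\|b^*\|_\infty\rceil+1$ and $\|z\|_\infty<R+1$;
\item $x_{\mathbf l}(b,z)$ is in the interior of $K_{\mathbf l}$ for every $\mathbf l$.
\end{itemize}
We have shown that $\Omega$ contains a point with $b=b^*$. With the weights $w_{jl}$, every point of $\Omega$ reproduces $P$ on $\cQ_k$.

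\emph{Step 2: the standard Gaussian measure of $\Omega$ is at least $\exp(-N^C)$.}
After clearing denominators, $\Omega$ is given by finitely many inequalities $h_i(b,z)>0$. Each $h_i$ is affine in $z$, has degree at most $p$ in $b$, and has integer coefficients bounded by $N^C$. We first eliminate $z$, so that Lemma \ref{lem:bpr} is applied with a bounded number of variables.

Maximize $t$ subject to $h_i(b^*,z)\ge t$ for all $i$. The constraints $R+1\pm z_{jl}\ge t$ show that this linear program is bounded and that its feasible set contains no line. Its value is positive and is attained at a vertex. That vertex is the unique solution of some $pN+1$ of the equations $h_i(b^*,z)=t$. Solve the same equations for general $b$ by Cramer's rule. This gives $z(b)=y(b)/\Delta(b)$ with $\Delta(b^*)\ne0$, where $\Delta$ and the entries of $y$ are integer polynomials of degree and coefficient bit size at most $N^C$.

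The functions $\Delta(b)^2h_i(b,z(b))$ are integer polynomials divisible by $\Delta$, and they obey bounds of the same form. They have at most $p^2$ variables and are all positive at $b^*$. By Lemma \ref{lem:bpr} they are all positive at a rational point $b^0$ of bit size at most $N^C$. (If $\gamma^*$ has no edges, there is no $b$ and the lemma is not needed.) Hence $\Delta(b^0)\ne0$, and $(b^0,z(b^0))$ is a rational point of $\Omega$ with a common denominator at most $\exp(N^C)$.

At this point every $h_i$ is a positive rational number, and so is at least $\exp(-N^C)$. Within sup-distance one of the point, the gradients of the $h_i$ have $\ell_1$ norm at most $N^C$. Therefore $\Omega$ contains a cube of side $\exp(-N^C)$. Its dimension is at most $p^2+pN$ and its coordinates are $O(k)$, which proves the claim.

\emph{Step 3: the weights.}
By the stick-breaking representation \cite{Sethuraman},
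\[
F_j=\sum_{l\ge1}V_{jl}\prod_{m<l}(1-V_{jm})\,\delta_{z_{jl}},
\]
where the $V_{jl}$ are uniform on $[0,1]$, the $z_{jl}$ are standard Gaussian, and all are independent. Write $w_{jl}=v_{jl}\prod_{m<l}(1-v_{jm})$ with $v_{jl}\in[0,1]$. Consider the event that $(b,(z_{jl})_{l\le N})\in\Omega$ and
\[
0\le V_{jl}-(1-1/n)v_{jl}\le1/n\qquad\text{for all }j\in[p],\ l\in[N].
\]
Its prior probability is at least $\exp(-N^C)n^{-pN}$. On it, $V_{jl}\ge(1-1/n)v_{jl}$ and $1-V_{jl}\ge(1-1/n)(1-v_{jl})$. Hence $Q(K)\ge(1-1/n)^{pN}P(K)$ for all $K\in\cQ_k$, and the integrand in \eqref{eq:post} is at least $4^{-pN}L_k$. Enlarging $C$ completes the proof.
\end{proof}

\begin{lemma}[Gain from refinement]\label{lem:gain}
Let $q=5p+10$. For all sufficiently large $k$, every $k$-histogram $H$ satisfies $\|P_{qk}-H\|_1\ge2^{-qk}$.
\end{lemma}

\begin{proof}
Put $h=2^{-k}$. Fix a box $[-a,a)^p$, with $a$ an integer, of $P$-probability at least $1/2$. Some cube $K\in\cQ_k$ in this box has $P(K)\ge ch^p$. If $H(K)<P(K)/2$, the conclusion follows. Otherwise $H$ has Lebesgue density $\kappa g$ on $K$, with $\kappa\ge c$.

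Let $W=I-B^*$. Let $u,v$ be the first two columns of $W^{-1}$, rescaled to have length $1/8$, and let $x_0$ be the centre of $K$. For $i,j\in\{-1,0,1\}$ define
\[
x_{ij}=x_0+h(iu+jv),\qquad
\varphi_{ij}(x)=\prod_{m=1}^p\Big(1-h^{-5}\big|(W(x-x_{ij}))_m\big|\Big)_+.
\]
The function $\varphi_{ij}$ is supported within distance $O(h^5)$ of $x_{ij}$, and hence in $K$. Write $P\varphi=\int\varphi\,dP$. Since $WX$ has independent components, $P\varphi_{ij}=s_it_j$ for some numbers $s_i,t_j\ge0$. On the other hand,
\[
H\varphi_{ij}=\kappa\,g(x_{ij})\,h^{5p}\,|\det W|^{-1}\big(1+O(h^5)\big)\ge ch^{5p}.
\]
Let $(\omega_{-1},\omega_0,\omega_1)=(1,-2,1)$. Summing against $\omega_i\omega_j$ annihilates every monomial in $(i,j)$ of degree at most four except $i^2j^2$. Since $\log g(x)=\text{const}-\|x\|_2^4$, we get
\[
\sum_{i,j}\omega_i\omega_j\log H\varphi_{ij}
=-h^4\big(8\|u\|_2^2\|v\|_2^2+16(u^Tv)^2\big)+O(h^5)\le-ch^4.
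\]
If all $P\varphi_{ij}$ are positive, the same sum for $P$ is zero. In any case, therefore, $|P\varphi_{ij}/H\varphi_{ij}-1|\ge ch^4$ for some $(i,j)$, and so $|P\varphi_{ij}-H\varphi_{ij}|\ge ch^{5p+4}$.

Finally, $\varphi_{ij}$ is $Ch^{-5}$-Lipschitz, so $|P\varphi_{ij}-P_{qk}\varphi_{ij}|\le Ch^{q-5}=Ch^{5p+5}$. Since $0\le\varphi_{ij}\le1$, we obtain $\|P_{qk}-H\|_1\ge ch^{5p+4}\ge h^q$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\gamma\notin\cR^*$. Below, ``eventually'' means almost surely for all sufficiently large $n$. Set
\[
k_n=\big\lfloor\sqrt{\log_2n}/(2q)\big\rfloor,\qquad \ell=\ell_n=qk_n.
\]
Then $c_\ell\le n^{1/4}$ and $2^\ell\le N_\ell=n^{o(1)}$. By Fubini's theorem, $\E[m_k(\gamma)/L_k]\le1$. Markov's inequality and the Borel--Cantelli lemma give, eventually,
\begin{equation}\label{eq:upper}
\sum_{k\ge1}2^{-k}m_k(\gamma)/L_k\le n^2.
\end{equation}
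We split the sum defining $M_\gamma$ into three ranges.

\emph{Coarse resolutions: $k\le k_n$.}
Here $P_k$ is a $k_n$-histogram, so $\|P_\ell-P_k\|_1\ge2^{-\ell}$ for large $n$ by Lemma \ref{lem:gain}. The standard bound on the Hellinger affinity gives
\[
\E\sqrt{L_k/L_\ell}=\Big(\sum_{K\in\cQ_\ell}\sqrt{P(K)P_k(K)}\Big)^n\le\exp(-n2^{-2\ell}/8)=\exp(-n^{1-o(1)}).
\]
Hence $\max_{k\le k_n}L_k\le e^{-n^{3/4}}L_\ell$ eventually. By \eqref{eq:upper}, this range contributes at most $n^3e^{-n^{3/4}}L_\ell$ to $M_\gamma$. By Lemma \ref{lem:mass}, for large $n$,
\[
M_{\gamma^*}\ge\exp(-c_\ell^2-p^2c_\ell)\,n^{-N_\ell^C}L_\ell\ge e^{-2\sqrt n}L_\ell.
\]
So the contribution is eventually at most $e^{-\sqrt n}M_{\gamma^*}$.

\emph{Fine resolutions: $c_k>n^{3/4}$.}
Every cell of $\cQ_k$ has $G$-probability at least $e^{-Ck^4}$. Thus, for large $n$, we have $m_k(\gamma)\le e^{Cnk^4}\le e^{c_k^2/2}$ throughout this range, and its contribution is at most $2\exp(-n^{3/2}/2)$. Almost surely $L_1\ge e^{-Cn}$, so Lemma \ref{lem:mass} with $k=1$ gives $M_{\gamma^*}\ge e^{-Cn}$. The contribution is eventually at most $e^{-n}M_{\gamma^*}$.

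\emph{Intermediate resolutions: $k>k_n$ and $c_k\le n^{3/4}$.}
Here $c_k\ge n^{1/(4q^2)}$ and $\log_2n\le4q^2k^2$. Since $N_k^C=2^{O(k)}$ and $c_k=2^{k^2}$, for large $n$ we have
\begin{equation}\label{eq:slack}
2^kn^{2+N_k^C}\le e^{c_k/2}\qquad\text{throughout this range}.
\end{equation}
Let $\rho_k$ be the ratio of the $k$th term of $M_\gamma$ to the $k$th term of $M_{\gamma^*}$. If $|\gamma|>s^*$, then \eqref{eq:upper}, \eqref{eq:slack} and Lemma \ref{lem:mass} give, eventually,
\[
\rho_k\le e^{-c_k}2^kn^{2+N_k^C}\le\exp\big(-n^{1/(4q^2)}/2\big).
\]

If $|\gamma|\le s^*$, take $k_0$ and $\delta$ from Proposition \ref{prop:sep}. Let $T_n$ be the event that the empirical frequencies on $\cQ_{k_0}$ are within $\delta$ of $P$ in $\ell_1$ distance. This event holds eventually. By Hoeffding's inequality, $Q^n(T_n)\le Ce^{-2cn}$ uniformly over $Q\in\cP(\gamma)$. For $k\ge k_0$ the event $T_n$ depends only on the cells $[X^{(i)}]_k$, so
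\[
\E\big[\one_{T_n}m_k(\gamma)/L_k\big]\le\int Q^n(T_n)\,d\Pi_\gamma(Q)\le Ce^{-2cn}.
\]
As for \eqref{eq:upper}, it follows that $\sum_{k\ge k_0}2^{-k}m_k(\gamma)/L_k\le e^{-cn}$ eventually. Hence, eventually and throughout the range,
\[
\rho_k\le\exp(p^2c_k+c_k/2-cn)\le e^{-cn/2}.
\]

Adding the three ranges gives $M_\gamma/M_{\gamma^*}\le3\exp(-n^{1/(4q^2)}/2)$ eventually. There are finitely many graphs, the factors $\pi_g(\gamma)/Z_\gamma$ are positive constants, and $\eta=1/(5q^2)$. The theorem follows from \eqref{eq:post}. \qed

\section{The Laplace model under heavy tails}\label{app:lap}

Let $\epsilon^{(i)}=(I-B^*)X^{(i)}$ and $\zeta_n=n^{-1/2}\log^2n$. Define
\[
s_j(B)=\frac1n\sum_{i=1}^n\big|((I-B)X^{(i)})_j\big|,\qquad \hmu_j=s_j(B^*),\qquad
\Delta_n(\gamma)=\inf_B\sum_{j=1}^p\log\frac{s_j(B)}{\hmu_j},
\]
where the infimum is over matrices supported on $\gamma$. Almost surely, $\hmu_j\to\mu_j:=\E|\epsilon_j|\in(0,\infty]$.

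Integrating out the scales shows that the marginal likelihood equals, up to a factor common to all graphs,
\begin{equation}\label{eq:mL}
m_L(\gamma)=\int\prod_{j=1}^p\Big(\frac{s_j(B)+b_0/n}{\hmu_j}\Big)^{-(n+a_0)}\pi_b^\gamma(B)\,dB
\ \le\ e^{-(n+a_0)\Delta_n(\gamma)}.
\end{equation}
Suppose that $\max_j\hmu_j=o_p(n)$, and fix $B^0$ supported on $\gamma$. With probability tending to one, $s_j(B)\le s_j(B^0)+1/n$ whenever all entries of $B-B^0$ are at most $n^{-2}$ in absolute value. Also $s_j(B^0)$ is bounded away from zero in probability. Integrating over this cube gives
\begin{equation}\label{eq:mlow}
\log m_L(\gamma)\ge-(n+a_0)\sum_{j=1}^p\log\frac{s_j(B^0)}{\hmu_j}-O_p(\log n).
\end{equation}

\subsection{Auxiliary lemmas}

In this subsection the errors are Gaussian scale mixtures, with no restriction on their tails. Put $y_l^{(i)}=\epsilon_l^{(i)}/\hmu_l$ and
\[
\Phi_n(u)=\frac1n\sum_{i=1}^n|u^Ty^{(i)}|.
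\]
Given the data, let $Y_1,\dots,Y_p,Z$ be independent, where $Y_l$ is uniform on $\{\pm y_l^{(i)}:i\in[n]\}$ and $Z$ is centred Gaussian with $\E|Z|=1$. Write $\E^\circ$ and $\Pr^\circ$ for expectation and probability over these variables. Note that $\E^\circ|Y_l|=1$.

\begin{lemma}[Decoupling]\label{lem:dec}
With probability tending to one, $\big|\Phi_n(u)-\E^\circ|u^TY|\big|\le\zeta_n$ for all unit vectors $u$.
\end{lemma}

\begin{proof}
Permute the $n$ values of each error coordinate independently at random, and multiply all entries by independent random signs. The new array has the same law and the same $\hmu_l$ as the original. Mark its quantities by primes. Then $\E^\circ|u^TY|=\E[\Phi_n'(u)\mid D_n]$. By the inequalities of Jensen and Markov, it suffices to prove $\E\sup_u|\Phi_n(u)-\Phi_n'(u)|=O(n^{-1/2}\log^{3/2}n)$.

Put $o_a(x)=\sum_l|a_lx_l|-|a^Tx|\ge0$. This is at most twice the sum of all the $|a_lx_l|$ except the largest, so
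\[
o_a(x)^2\le C\sum_{l<m}|a_lx_l|\,|a_mx_m|.
\]
Let $\nu_n,\nu_n'$ be the empirical laws of the two arrays, and take $a_l=u_l/\hmu_l$. Then
\[
\Phi_n(u)-\Phi_n'(u)=\int_0^\infty(\nu_n'-\nu_n)\{o_a>t\}\,dt,\qquad
(\nu_n+\nu_n')\{o_a>t\}\le\frac{C(V+V')}{t^2},
\]
where $V=n^{-1}\sum_i\sum_{l<m}|y_l^{(i)}y_m^{(i)}|$. Different coordinates are independent, and $\E|y_l^{(i)}|=1$ by exchangeability. Hence $\E V=\E V'=\binom p2$.

Each set $\{o_a>t\}$ is an intersection of two half-spaces in the variables $(x_l,|x_l|)_{l\in[p]}$, so these sets form a VC class. Let $\nu$ be the law of $\epsilon$. The relative deviation inequalities \cite[Theorem 5.1]{BBL} imply that, with probability at least $1-1/n$,
\[
\big|\sqrt{\nu_n(S)}-\sqrt{\nu(S)}\big|\le\delta_n:=C\sqrt{(\log n)/n}
\]
for all $S$ in the class. The same holds for $\nu_n'$. When both bounds hold,
\[
|(\nu_n'-\nu_n)\{o_a>t\}|\le C\delta_n\min\big(1,\sqrt{V+V'}/t\big).
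\]
Use this for $t\le n$, and the tail bound above for $t>n$. It follows that
\[
\sup_u|\Phi_n(u)-\Phi_n'(u)|\le C\delta_n\big(1+\sqrt{V+V'}\log n\big)+C(V+V')/n.
\]
On the exceptional event use $0\le\Phi_n,\Phi_n'\le\sqrt p$. Taking expectations finishes the proof.
\end{proof}

\begin{lemma}[Gaussian comparison]\label{lem:cx}
With probability tending to one, $\E^\circ|Y_l+t|\ge\E|Z+t|-\zeta_n$ for all $l\in[p]$ and $t\in\bR$.
\end{lemma}

\begin{proof}
For $s>0$ put $D_s(x)=\Pr(|\epsilon_l|>sx)-\Pr(|Z|>x)$. On $(0,\infty)$, the ratio of the densities of $|\epsilon_l|/s$ and $|Z|$ is a positive mixture of functions $e^{\theta x^2}$. It is thus convex in $x^2$, and the set where it is below one is an interval. So $D_s$ increases on this interval and is non-increasing on either side of it. Since $D_s(0)=D_s(\infty)=0$, there is $t_0\in[0,\infty]$ with $D_s\le0$ on $[0,t_0)$ and $D_s\ge0$ on $[t_0,\infty)$. We use this with $s=\hmu_l$.

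Let $\hat D(x)=\Pr^\circ(|Y_l|>x)-\Pr(|Z|>x)$. The Dvoretzky--Kiefer--Wolfowitz inequality gives $e_n:=\sup_x|\hat D(x)-D_{\hmu_l}(x)|=O_p(n^{-1/2})$. By symmetry we may take $t\ge0$, and then $\E^\circ|Y_l+t|=\E^\circ\max(|Y_l|,t)$. Since $\int_0^\infty\hat D=0$,
\[
\E^\circ|Y_l+t|-\E|Z+t|=\int_t^\infty\hat D=-\int_0^t\hat D.
\]
If $t\le\min(t_0,\log n)$, the last expression is at least $-e_n\log n$. For all other $t$, the middle expression is at least $-e_n\log n-\int_{\log n}^\infty\Pr(|Z|>x)\,dx$. Both bounds are $o_p(\zeta_n)$.
\end{proof}

\begin{lemma}[Empirical risk gap]\label{lem:gap}
With probability tending to one, $\Delta_n(\gamma)\ge-C\zeta_n$ for every DAG $\gamma$. Let $\tau_n\to0$ be deterministic, with $\tau_n\ge\zeta_n$ for large $n$ and $\tau_n\max_l\hmu_l\to0$ in probability. If $\gamma$ does not represent $P$, then $\Pr(\Delta_n(\gamma)\le\tau_n)\to0$.
\end{lemma}

\begin{proof}
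Work on the events of Lemmas \ref{lem:dec} and \ref{lem:cx}. In $\E^\circ|u^TY|$, replace the coordinates of $Y$ one at a time by independent copies of $Z$, leaving $Y_l$ until last. For every unit vector $u$ and every $l$, this gives
\begin{equation}\label{eq:comp}
\Phi_n(u)\ge\E^\circ\Big|u_lY_l+\sqrt{1-u_l^2}\,Z\Big|-p\zeta_n\ge1-(p+1)\zeta_n.
\end{equation}
For $B$ supported on $\gamma$, the matrix $A=(I-B)(I-B^*)^{-1}$ has determinant one. Let $U$ be $A\,\mathrm{diag}(\hmu)$ with its rows scaled to unit length, and call these rows $u_1,\dots,u_p$. Then
\begin{equation}\label{eq:had}
\sum_j\log\frac{s_j(B)}{\hmu_j}=\sum_j\log\Phi_n(u_j)-\log|\det U|.
\end{equation}
Hadamard's inequality gives $|\det U|\le1$, and the first assertion follows.

Suppose that $\Pr(\Delta_n(\gamma)\le\tau_n)\ge c$ along a subsequence. Along a further subsequence, almost surely, \eqref{eq:comp} holds for large $n$ and $\tau_n\max_l\hmu_l\to0$. With positive probability, $\Delta_n(\gamma)\le\tau_n$ infinitely often along it. Fix an outcome with these properties at which the strong law and the Glivenko--Cantelli theorem hold for each $|\epsilon_l|$. From now on the argument is deterministic, and we pass to subsequences freely.

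Choose $B_n$ for which \eqref{eq:had} is at most $2\tau_n$, with associated matrices $A_n$ and $U_n$. Each term on the right of \eqref{eq:had} is at least $-C\tau_n$, and so each is at most $C\tau_n$. Thus $|\det U_n|\to1$, and we may assume that $U_n$ converges to an orthogonal matrix $\bar U$.

Fix a row $j$ and a column $l\in\nG$. Put $v_n=|(U_n)_{jl}|$ and $w_n=(1-v_n^2)^{1/2}$, with limits $v$ and $w$. By symmetry and \eqref{eq:comp},
\begin{equation}\label{eq:row}
\E^\circ|v_nY_l+w_nZ|=v_n+\E^\circ(w_n|Z|-v_n|Y_l|)_+\le1+C\tau_n.
\end{equation}
The variable $|Y_l|$ converges in law to $|\epsilon_l|/\mu_l$, read as zero if $\mu_l=\infty$. The positive part is dominated by $|Z|$, so we may pass to the limit in the middle expression. If $\mu_l=\infty$, we get $v+w\le1$. If $\mu_l<\infty$, we get
\[
\E\sqrt{v^2\lambda_l^2/(\E\lambda_l)^2+w^2}\le1.
\]
In both cases $vw=0$, by strict Jensen's inequality in the second case, since $\lambda_l$ is non-degenerate. Hence every column $l\in\nG$ of $\bar U$ is a signed coordinate vector.

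We next show that $w_n\hmu_l\to0$ in the row with $v=1$. Otherwise $w_n\hmu_l\ge\delta>0$ along a subsequence. A Gaussian scale mixture charges every neighbourhood of zero, so $\Pr^\circ(|Y_l|\le w_n/2)\ge c$ for large $n$. Also $\E(w_n|Z|-w_n/2)_+\ge w_n/2$. Then \eqref{eq:row} yields
\[
1-w_n^2+cw_n/2\le1+C\tau_n.
\]
Since $w_n\to0$, this gives $w_n\le C\tau_n$. Hence $w_n\hmu_l\to0$, a contradiction.

The matrix $U_n\,\mathrm{diag}(\hmu)^{-1}$ is a row rescaling of $A_n$. For each $l\in\nG$, multiply its row with $|\bar U_{jl}|=1$ by $\hmu_l$. By the last paragraph, and because all $\hmu_m$ are bounded away from zero, this row converges to plus or minus the $l$th coordinate vector. The other rows converge to rows that apply an orthogonal matrix to the iid Gaussian variables $\epsilon_m/\mu_m$, $m\notin\nG$. The limit $\bar A$ is therefore invertible, and $\bar A\epsilon$ has independent components.

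Finally, $W=\bar A(I-B^*)$ is an invertible limit of row rescalings of $I-B_n$. Its off-diagonal part is supported on the DAG $\gamma$, so its diagonal has no zero. Since $WX=\bar A\epsilon$, the graph $\gamma$ represents $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lap}}

Write $r=1/(2-\alpha)<1$.

(i) The errors in any representation of $P$ are non-trivial linear combinations of the $\epsilon_l$. They are again Gaussian scale mixtures satisfying \eqref{eq:tail}, so we may assume that $\gamma^*\in\cR^*$. By \eqref{eq:tail},
\[
n\Pr(|\epsilon_l|>n^{1/r})\to0,\qquad \E\min(|\epsilon_l|,n^{1/r})=o(n^{1/r-1}).
\]
Hence $\hmu_l=o_p(n^{1-\alpha})$. By \eqref{eq:mL} and \eqref{eq:mlow} with $B^0=B^*$,
\[
\log\frac{\pi_L(\gamma^*\mid D_n)}{\pi_L(\gamma\mid D_n)}
\ge(n+a_0)\Delta_n(\gamma)+n^\alpha d_n(|\gamma|-s^*)-O_p(\log n).
\]
If $|\gamma|>s^*$, the right side tends to infinity in probability, by the first part of Lemma \ref{lem:gap} and the lower bound on $d_n$. If $|\gamma|\le s^*$ and $\gamma\notin\cR^*$, then $\gamma$ does not represent $P$. Apply the second part of the lemma with $\tau_n=Mn^{\alpha-1}$ for arbitrary $M>0$. It shows that $n^{1-\alpha}\Delta_n(\gamma)\to\infty$ in probability. Since $d_n=O_p(1)$, the right side again tends to infinity. This proves (i).

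(ii) Proposition \ref{prop:id}(iii) gives $\cR^*=\{\gamma^*\}$. Since \eqref{eq:tail} fails, $n\Pr(|\epsilon_2|>n^{1/r})\ge c$ along a subsequence. Along it, with probability bounded away from zero, some $|\epsilon_2^{(i)}|$ exceeds $n^{1/r}$, so that $\hmu_2\ge n^{1-\alpha}$. With probability tending to one we also have $1/2\le\hmu_1\le1$ and $\Delta_n(\gamma^*)\ge-C\zeta_n$.

For the empty graph $\gamma_0$ there is no integral in \eqref{eq:mL}, and $s_2(0)\le\hmu_2+d\hmu_1/2$. On the intersection of the above events,
\[
\log\frac{\pi_L(\gamma_0\mid D_n)}{\pi_L(\gamma^*\mid D_n)}
\ge dn^\alpha-(n+a_0)\Big(\frac d2n^{\alpha-1}+C\zeta_n\Big)\to\infty.
\]
This proves (ii). \qed

\section{Proofs regarding node-by-node models}\label{app:neg}

\subsection{Proof of Proposition \ref{prop:unif}}

Here $\mu_1=\mu_2=1/2$. The convex functions $t\mapsto n^{-1}\sum_i|\epsilon_2^{(i)}+t\epsilon_1^{(i)}|$ converge almost surely, locally uniformly, to a coercive function with minimum $1/2$. Hence $\Delta_n(\gamma^*)\to0$. Next, $\E|X_2|=2/3$ and $\E|X_1-X_2/2|=1/3$. For the reversed graph $\gamma$, the bound \eqref{eq:mlow} gives
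\[
n^{-1}\log m_L(\gamma)\ge\log\frac{1/4}{2/9}-o_p(1)=\log(9/8)-o_p(1).
\]
By \eqref{eq:mL}, $n^{-1}\log m_L\le o_p(1)$ for both $\gamma^*$ and the empty graph. The log prior odds under \eqref{eq:cprior} are zero against $\gamma^*$. Against the empty graph they are $o_p(n)$, since $d_n=O_p(1)$ as in Theorem \ref{thm:lap}. The result follows. \qed

\subsection{Proof of Theorem \ref{thm:imp}}

Let $\epsilon_2$ be standard Laplace and $\epsilon_3$ standard Gaussian, and consider
\[
X_1=\epsilon_1,\qquad X_2=X_1+\epsilon_2,\qquad X_3=X_2-X_1+\epsilon_3=\epsilon_2+\epsilon_3.
\]
We shall choose $\epsilon_1$ to be a non-Gaussian scale mixture, so that Proposition \ref{prop:id}(iii) applies. Bold letters denote vectors of $n$ observations. By modularity, the posterior odds of $\gamma^*$ against the graph with the single edge $1\to2$ equal
\[
r_n\,q_n(\mathbf X_3\mid\mathbf X_1,\mathbf X_2)\big/q_n^0(\mathbf X_3).
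\]
Here $r_n$ is the prior odds, and $q_n$ and $q_n^0>0$ are the prior predictive densities at node $3$ with parent sets $\{1,2\}$ and $\emptyset$.

Fix $n$. Choose $R_n$ and $\rho_n>0$ such that each of the events
\[
\max(\|\boldsymbol\epsilon_2\|_\infty,\|\mathbf X_3\|_\infty)\le R_n,\qquad q_n^0(\mathbf X_3)\ge\rho_n
\]
has probability at least $1-1/n$. These choices do not involve the law of $\epsilon_1$. Draw $(b_1,b_2,f)$ from the prior at node $3$ with parents $\{1,2\}$, draw $e$ from $f$, and put
\[
\psi_n(T)=\Pr\big(|b_1+b_2|\,T\le R_n+|b_2|R_n+|e|\big).
\]
Since $b_1+b_2\ne0$ almost surely, $\psi_n(T)\to0$ as $T\to\infty$.

Condition on values with $\|\boldsymbol\epsilon_1\|_\infty\ge T$ and $\|\boldsymbol\epsilon_2\|_\infty\le R_n$. Under $q_n$, the $i$th coordinate is distributed as $(b_1+b_2)\epsilon_1^{(i)}+b_2\epsilon_2^{(i)}+e$. Taking $i$ with $|\epsilon_1^{(i)}|\ge T$ shows that $q_n$ gives mass at most $\psi_n(T)$ to $[-R_n,R_n]^n$. The true conditional density of $\mathbf X_3$ is at most one. Hence
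\[
\E\big[q_n(\mathbf X_3\mid\mathbf X_1,\mathbf X_2)\,\one\{\|\mathbf X_3\|_\infty\le R_n\}\ \big|\ \boldsymbol\epsilon_1,\boldsymbol\epsilon_2\big]\le\psi_n(T).
\]
Choose positive $T_n\uparrow\infty$ with $r_n\psi_n(T_n)\le\rho_n/n^2$. By Markov's inequality, the posterior odds exceed $1/n$ with probability at most $3/n+\Pr(\|\boldsymbol\epsilon_1\|_\infty<T_n)$.

Finally, let $\lambda_1=T_M$, where $M$ is a positive integer with $\Pr(M\ge m)=m^{-1/2}$. Then $\epsilon_1$ is non-Gaussian and $\Pr(|\epsilon_1|\ge T_n)\ge cn^{-1/2}$. Therefore $\Pr(\|\boldsymbol\epsilon_1\|_\infty<T_n)\le e^{-c\sqrt n}$, and the odds tend to zero in probability. \qed

\end{document}
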